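\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Ah}{\widehat A}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\din}{\delta_{in}}
\newcommand{\dout}{\delta_{out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{List Decoding Expander-Based Codes via Column Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

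\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the near-linear time list decoding theorems of Jeronimo and Singh for expander-based codes. Specifically, we obtain explicit families of
\begin{itemize}
\item[(i)] Tanner codes over $\F_q$ of rate $1-2H_q(\delta_0)-\eps$, list decodable to radius $\delta_0^2-\eps$ in time $\Ot_\eps(n)$, and
\item[(ii)] AEL codes of rate $r-\eps$ and distance $1-r$, list decodable to radius $1-r-\eps$ in time $\Ot_\eps(n)$, with alphabet size and list size $\exp(\poly(1/\eps))$.
\end{itemize}
The earlier proofs rest on an algorithmic weak regularity lemma, and through it on fast semidefinite programming. Our decoder applies one fixed polynomial to the matrix of conflicts between local lists, adds up a constant number of random columns of the result, and compares the entries with a threshold. Its analysis uses only the singular value decomposition and the inequalities of Cauchy--Schwarz, Hoeffding and Markov, and the same argument serves both families.
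\end{abstract}

\tableofcontents

\section{Introduction}

Tanner codes~\cite{SS96} and Alon--Edmonds--Luby (AEL) codes~\cite{AEL95} are assembled from copies of a constant-size code placed at the vertices of an expander. Each copy can be list decoded by brute force, which leaves a few candidates at every vertex. The hard part is to choose among these candidates consistently across the graph.

Jeronimo and Singh~\cite{JS25}, and concurrently Srivastava and Tulsiani~\cite{ST25}, showed how to make this choice in near-linear time, almost up to the design distance. Both works use an algorithmic weak regularity lemma for subgraphs of expanders~\cite{JST21,Jer23}. That lemma is built on repeated approximation of the cut norm, by a fast semidefinite programming (SDP) solver and the rounding of Alon and Naor~\cite{AN06}. This suggests a question:
\begin{center}
How much machinery does it take to stitch local lists together?
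\end{center}
We show that sparse matrix--vector products are enough. The entire stitching argument, running time included, is in Section~\ref{sec:stitch}. It yields both main theorems of~\cite{JS25}. The first concerns Tanner codes.

\begin{theorem}[Main I, informal version of Theorem~\ref{thm:tan-main}]\label{thm:I}
Fix a prime power $q$ and $\delta_0\in(0,1-1/q)$. For every $\eps>0$, some explicit family of Tanner codes over $\F_q$ has
\begin{enumerate}
\item rate at least $1-2H_q(\delta_0)-\eps$,
\item design distance at least $\delta_0^2-\eps^{10}$, and
\item list size $2^{2^{O(1/\eps)}}$ at radius $\delta_0^2-\eps$, with a randomized decoder that runs in time $2^{2^{O(1/\eps)}}\cdot\Ot(n)$.
\end{enumerate}
\end{theorem}

The second concerns AEL codes.

\begin{theorem}[Main II, informal version of Theorem~\ref{thm:ael-main}]\label{thm:II}
Fix an integer $q\ge2$ and $\din\in(0,1-1/q)$. For every $\eps>0$, some explicit family of AEL codes has
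\begin{enumerate}
\item alphabet size $q^{O(\eps^{-20})}$,
\item rate at least $1-H_q(\din)-\eps$,
\item design distance at least $\din$, and
\item list size $2^{\poly(1/\eps)}$ at radius $\din-\eps$, with a randomized decoder that runs in time $2^{\poly(1/\eps)}\cdot\Ot(n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every parameter above is at least as good as in~\cite{JS25}. There the list size and the factor in the running time are $2^{2^{O(\eps^{-13})}}$ for Tanner codes and $2^{2^{O(\eps^{-9})}}$ for AEL codes. Our decoders also work on any sufficiently good expander, under weaker expansion hypotheses than those of~\cite{JS25} (Theorems~\ref{thm:ael} and~\ref{thm:tan}).
\end{remark}

The capacity statements of~\cite{JS25} follow too. As in that paper, the list size in part (b) comes from a combinatorial theorem of~\cite{JMST25}, which we use nowhere else.

\begin{corollary}\label{cor:cap}
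For every $r\in(0,1)$ and $\eps>0$ there are explicit AEL codes of rate at least $r-\eps$ and distance at least $1-r$ that can be list decoded to radius $1-r-\eps$ in randomized time $\Ot_\eps(n)$. One may take either
\begin{itemize}
\item[(a)] alphabet size and list size $2^{\poly(1/\eps)}$, or
\item[(b)] alphabet size $2^{2^{\poly(1/\eps)}}$ and list size $O(1/\eps)$.
\end{itemize}
\end{corollary}

\noindent\textbf{Related Work}: Polynomial time list decoders for these codes were first obtained from the Sum-of-Squares hierarchy~\cite{JST23,JMST25}. The works closest to ours are~\cite{JS25,ST25}, and the latter already has a list size that is singly exponential in the local parameters. Their regularity method is still the one used in the recent papers~\cite{FRW26,GJS26}. From~\cite{JS25,ST25} we keep the local lists and the observation that a wrong local candidate must conflict with many correct neighbors. We dispense with the regularity decomposition, the SDP solver, and the enumeration over the parts of the decomposition. We also avoid the concentration lemmas of~\cite{JS25} and the second, nested decomposition that it uses for Tanner codes.

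The tools that replace these steps are known individually. Lemma~\ref{lem:rank} is a version of the threshold rank bound for label-extended graphs of Anderson, Hopkins, Rajaraman and Steurer~\cite{AHRS25}. We prove it in full, by the tensoring argument of Barak, Raghavendra and Steurer~\cite{BRS11}. In~\cite{AHRS25} the bound is combined with subspace enumeration~\cite{Kol10} and an SDP in order to approximate 2-CSPs. Guessing the labels of a small random sample is the classical method for dense CSPs~\cite{AKK95}, and our variance computation is Maurey's empirical method~\cite{Pis81}. Replacing a spectral projection by a polynomial is standard in numerical linear algebra; see for example~\cite{FMMS16}. Spectral algorithms were used for list decoding, at low rate, by Guruswami and Indyk~\cite{GI03}. Our contribution is the observation that, after filtering, the sampling method for dense instances decodes these sparse codes directly.

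\medskip
\noindent\textbf{Future Work}: We do not know how to remove the randomness from our decoder without a polynomial slowdown, or how to remove the logarithmic factors from its running time.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $J_n$ for the $n\times n$ all-ones matrix. The notation $\Ot$ hides polylogarithmic factors. Everything in this section is standard.

\subsection{Expander Graphs}

Throughout, $G=(L,R,E)$ is a $d$-regular bipartite graph with $|L|=|R|=n$, and $A$ is its biadjacency matrix divided by $d$. We call $G$ an $(n,d,\lambda)$-expander if the second singular value of $dA$ is at most $\lambda$. Writing $\rho=\lambda/d$, this says that $\|A-J_n/n\|\le\rho$.

\begin{claim}\label{clm:sample}
Let $f$ be a real function on one side of $G$ with average at most $\mu$, and let $\gamma>0$. At most $\rho^2\|f\|^2/\gamma^2$ vertices on the other side have a neighborhood on which $f$ averages $\mu+\gamma$ or more.
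\end{claim}
\begin{proof}
By symmetry, assume that $f$ is defined on $R$. Each such vertex contributes at least $\gamma^2$ to $\|(A-J_n/n)f\|^2\le\rho^2\|f\|^2$.
\end{proof}

The double covers of Alon's near-Ramanujan graphs give the following.

\begin{fact}[\cite{Alo21}]\label{fact:graphs}
For every even $d\ge4$ and all sufficiently large $n$, an $(n,d,\lambda)$-expander with $\rho\le3/\sqrt d$ can be constructed deterministically in time polynomial in $n$.
\end{fact}

\subsection{Codes}

The Hamming distance is $\Delta$. The distance of a code and all decoding radii are stated as fractions of the block length. A code is $(\delta,\ell)$ list decodable if every ball of radius $\delta$ contains at most $\ell$ codewords. A \emph{randomized list decoder} must return exactly the codewords in the ball around its input, with probability at least $1-1/n$. A unique decoder returns a codeword or rejects. For an edge labeling $z\in[q]^E$ and a vertex $w$, let $z_w\in[q]^d$ be the labels of the edges at $w$, in a fixed order.

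\begin{definition}[AEL code]
Let $C_{in}\subseteq[q]^d$, and let $C_{out}\subseteq C_{in}^L$ be a code whose alphabet is identified with $C_{in}$. The AEL code consists of all $z\in[q]^E$ with $(z_u)_{u\in L}\in C_{out}$. Each is read as the word $(z_v)_{v\in R}$ of length $n$ over $[q]^d$.
\end{definition}

\begin{definition}[Tanner code]
For $C_0\subseteq[q]^d$, the Tanner code consists of all $z\in[q]^E$ with $z_w\in C_0$ at every vertex $w$. Each is read as a word of length $nd$ over $[q]$.
\end{definition}

\begin{fact}[\cite{AEL95,SS96,Zem01}]
If $C_{in}$ and $C_{out}$ have rates $r_{in},r_{out}$ and distances at least $\din,\dout$, then the AEL code has rate $r_{in}r_{out}$ and distance at least $\din-\rho/\dout$. If $C_0$ is linear with rate $r_0$ and distance at least $\delta_0$, then the Tanner code has rate at least $2r_0-1$ and distance at least $\delta_0(\delta_0-\rho)$. These two distance bounds are the \emph{design distances}.
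\end{fact}

It will be enough to find each nearby codeword with constant probability.

\begin{claim}\label{clm:repeat}
Suppose that a random trial outputs at most one codeword, and that each codeword in a given ball is output with probability at least $1/K$. Then the ball contains at most $K$ codewords, and $\lceil K\ln(Kn)\rceil$ independent trials find all of them with probability at least $1-1/n$.
\end{claim}
\begin{proof}
Different outputs are disjoint events, which gives the first assertion. Each codeword in the ball is missed by all the trials with probability at most $1/(Kn)$, which gives the second.
\end{proof}

Discarding the outputs that lie outside the ball then gives a randomized list decoder.

\subsection{Unique Decoding of Tanner Codes}

We use Z\'emor's decoder~\cite{Zem01}, with erasures as in~\cite{SR03}. Suppose that each vertex $w$ on one side of $G$ holds a value $a_w\in C_0\cup\{\bot\}$, where $\bot$ is an erasure. Relative to a Tanner codeword $z$, the \emph{cost} of $w$ is $0$ if $a_w=z_w$, is $1$ if $a_w=\bot$, and is $2$ otherwise.

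\begin{lemma}\label{lem:zemor}
Let $C_0$ have distance at least $\delta$, let $0<\eps\le\delta\le1$, and let $\rho\le\eps/8$. From values of total cost at most $(\delta-\eps/2)n$, one can compute $z$ in time $q^{O(d)}\Ot(n)$.
\end{lemma}
\begin{proof}
Write the values on the edges. Let every vertex on the other side choose a word of $C_0$ with the fewest disagreements on its unerased edges. This choice is correct whenever the costs of its neighbors sum to less than $\delta d$. The cost function $f$ satisfies $\|f\|^2\le2\sum f$. So by Claim~\ref{clm:sample}, at most $(8\rho^2/\eps^2)\sum f\le\frac18\sum f$ vertices choose wrongly, and the new total cost is at most $\frac14\sum f$. After $\lceil\log_2n\rceil$ such rounds on alternating sides, the cost is below $1$ and hence zero.
\end{proof}

\subsection{Local Codes}

The constant-size codes come from the usual random coding arguments~\cite{ZP81}, and can be found by exhaustive search. Let $H_q$ be the $q$-ary entropy function. For $\delta<1-1/q$, a ball of radius $\delta$ in $[q]^d$ has at most $q^{H_q(\delta)d}$ points.

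\begin{claim}\label{clm:local}
Let $\delta\in(0,1-1/q)$, $\gamma>0$ and $d\ge4/\gamma$. There are $(\delta,\ell)$ list decodable codes in $[q]^d$ of distance at least $\delta$ of the following two kinds.
\begin{itemize}
\item[(a)] If $q$ is a prime power: linear, of rate at least $1-H_q(\delta)-2\gamma$, with $\ell=q^{\lceil1/\gamma\rceil}$.
\item[(b)] If $r=1-H_q(\delta)-\gamma>0$: of size a power of two, of rate at least $r$, with $\ell=\lceil2/\gamma\rceil$.
\end{itemize}
\end{claim}
\begin{proof}
(a) Impose $\lceil(H_q(\delta)+\gamma)d\rceil$ random parity checks. The distance is below $\delta$ with probability at most $q^{-\gamma d}\le1/16$. For $j=\lceil1/\gamma\rceil+1$, some ball contains $j$ linearly independent codewords with probability at most $q^dq^{-\gamma dj}\le1/16$. Otherwise every ball contains at most $q^{j-1}$ codewords.

(b) Let $M$ be the power of two in $[q^{rd},2q^{rd})$, and draw $2M$ random words. The expected number of them in a fixed ball is at most $4q^{-\gamma d}\le\kappa$, where $\kappa=q^{-\gamma d/2}\le1/4$. Hence some ball contains $\ell+1$ of them with probability at most $q^d\kappa^{\ell+1}\le1/4$. The expected number of pairs within distance $\delta d$ is at most $\kappa M\le M/4$. So some outcome has no overfull ball and fewer than $M$ close pairs. Delete $M$ words, including one from each close pair.
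\end{proof}

\section{Technical Overview}

After local list decoding, each vertex has at most $\ell$ candidates. Fix a codeword $z$ close to the received word, and let $\delta$ be the distance of the local code. For both families, a set $T$ containing a $1-\delta+\eps$ fraction of the right vertices has the true view $z_v$ among its candidates.

\medskip
\noindent\textbf{Counting conflicts}. Imagine that we knew $T$ and the true views on it. A left vertex $u$ could then count, for each of its candidates, the edges into $T$ on which that candidate is contradicted. The count is $0$ for $z_u$. Any other candidate differs from $z_u$ on at least $\delta d$ edges, and for nearly every $u$ at least $\eps d/2$ of these edges lead into $T$. Up to scaling, the counts form a vector $Bx$. Here $B$ is a sparse matrix that we know, and $x$ is the unknown indicator vector of the true candidates on $T$. Because of the gap between $0$ and $\eps d/2$, a mean-square approximation of $Bx$ is enough.

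\medskip
\noindent\textbf{Sampling after filtering}. The vector $Bx$ is the sum of a constant fraction of the columns of $B$. With constant probability, $s=O(1)$ random columns all belong to this sum, and after rescaling they give an unbiased estimate of it. The expected squared error is at most $n\|B\|_F^2/s$. This is useless as it stands, since $\|B\|_F^2$ can grow linearly with $n$.

However, expansion forces all but $O(1)$ singular values of $B$ to be small. Suppressing the small ones hardly changes $Bx$, and it brings the Frobenius norm down to a constant. A polynomial of degree $O(\log n)$ does the suppression, so the algorithm never computes a singular vector. The resulting pipeline is
\begin{center}
\fbox{Local lists} $\to$ \fbox{Conflict matrix} $\to$ \fbox{Filter and sample} $\to$ \fbox{Threshold} $\to$ \fbox{Unique decoding}
\end{center}

\section{Stitching Local Lists}\label{sec:stitch}

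Fix $0<\eps<\delta\le1$, an error parameter $\eta\in(0,1]$ and an integer $\ell\ge1$. Set
\[
\theta=\frac{\eta\eps^2}{2^8\ell^2},\qquad s=\Big\lceil\frac5{\theta^3}\Big\rceil,\qquad K=\Big(\frac{2\ell}{\eps}\Big)^s .
\]
Let $C_0\subseteq[q]^d$ have distance at least $\delta$. The input is a list $\cL_w\subseteq[q]^d$ of at most $\ell$ words at every vertex $w$, with $\cL_u\subseteq C_0$ for $u\in L$.

Call $z\in[q]^E$ \emph{relevant} if $z_u\in C_0$ for all $u\in L$, and $z_v\in\cL_v$ for at least $(1-\delta+\eps)n$ vertices $v\in R$. Its \emph{ideal assignment} gives $u\in L$ the value $z_u$ if $z_u\in\cL_u$, and the value $\bot$ otherwise.

\begin{theorem}\label{thm:stitch}
Suppose that $\rho\le\theta/2$. The algorithm \textsc{Stitch} below runs in time $\poly(d,\log q,1/\theta)\cdot\Ot(n)$. For each relevant $z$, with probability at least $1/K$, its output differs from the ideal assignment of $z$ on at most $\eta n$ vertices.
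\end{theorem}

We assume $\rho\le\theta/2$ for the rest of the section.

\subsection{Setting up the Conflict Matrix}

Number the words of $\cL_w$ as $c_w^1,c_w^2,\dots$, and put $N=n\ell$. The \emph{conflict matrix} $B$ has rows indexed by $L\times[\ell]$ and columns by $R\times[\ell]$. Its entries are
\[
B_{(u,i),(v,j)}=\begin{cases}
1/(d\ell)&\text{if $(u,v)\in E$, and $c_u^i,c_v^j$ exist and differ on this edge},\\
0&\text{otherwise.}
\end{cases}
\]
Let $\Ah=A\otimes(J_\ell/\ell)$. Since $\Ah-J_N/N=(A-J_n/n)\otimes(J_\ell/\ell)$, we have
\begin{equation}\label{eq:dom}
0\le B\le\Ah\ \text{ entrywise},\qquad \|B\|\le\|\Ah\|=1,\qquad \|\Ah-J_N/N\|\le\theta/2 .
\end{equation}
With $m=\lceil\theta^{-2}\ln(N/\theta)\rceil$, define the polynomial $p$ and the \emph{filtered matrix} $D$ by
\[
p(\xi)=\sum_{2\theta m\le j\le m}\binom mj\xi^j(1-\xi)^{m-j},\qquad D=B\,p(B^{\top}B).
\]
Finally, put $t=\lceil(1-\delta+\eps)n\rceil$, so that $\eps n\le t\le n$. We write $e_\beta$ for the standard basis vector of a column index $\beta$.

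\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm} \textsc{Stitch}\\
\textbf{Input:} the lists $\cL_w$ \qquad \textbf{Output:} $a\in(C_0\cup\{\bot\})^L$
\begin{itemize}
\item Draw $\beta_1,\dots,\beta_s\in R\times[\ell]$ uniformly and independently.
\item Compute $h=\frac ts\,D(e_{\beta_1}+\dots+e_{\beta_s})$.
\item For each $u\in L$, let $a_u$ be the first $c_u^i\in\cL_u$ with $h_{(u,i)}<\eps/(4\ell)$. If there is none, let $a_u=\bot$.
\end{itemize}
\end{minipage}}
\end{center}

\subsection{Filtering the Spectrum}

\begin{lemma}[cf.~\cite{BRS11,AHRS25}]\label{lem:rank}
At most $4/\theta^2$ singular values $\sigma$ of $B$ satisfy $\sigma^2\ge\theta$.
\end{lemma}
\begin{proof}
Suppose there are $k\ge1$ of them. Let $U,V\in\mathbb R^{N\times k}$ have the corresponding left and right singular vectors as their orthonormal columns. The rows $U_\alpha$ and $V_\beta$ satisfy
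\[
\sum_\alpha\|U_\alpha\|^2=\sum_\beta\|V_\beta\|^2=k,\qquad
\sum_{\alpha,\beta}\ip{U_\alpha}{V_\beta}^2=\|UV^\top\|_F^2=k .
\]
Let $U'$ be the matrix with rows $U_\alpha\otimes U_\alpha/\|U_\alpha\|$, where zero rows stay zero, and define $V'$ likewise. Row norms are unchanged, so $\|U'\|_F^2=\|V'\|_F^2=k$. The numbers $Q_{\alpha\beta}=\ip{U'_\alpha}{V'_\beta}$ satisfy
\[
\ip{U_\alpha}{V_\beta}^2=\|U_\alpha\|\,\|V_\beta\|\,Q_{\alpha\beta},
\qquad 0\le Q_{\alpha\beta}\le|\ip{U_\alpha}{V_\beta}| .
\]
By \eqref{eq:dom}, $k\sqrt\theta\le\tr(U^\top BV)\le\sum_{\alpha,\beta}\Ah_{\alpha\beta}|\ip{U_\alpha}{V_\beta}|$. Cauchy--Schwarz now gives
\[
\theta k^2\le\Big(\sum_{\alpha,\beta}\Ah_{\alpha\beta}\|U_\alpha\|\,\|V_\beta\|\Big)
\Big(\sum_{\alpha,\beta}\Ah_{\alpha\beta}Q_{\alpha\beta}\Big).
\]
The first factor is at most $k$, because $\|\Ah\|=1$. The second factor equals
\[
\frac1N\sum_{\alpha,\beta}Q_{\alpha\beta}+\tr\big(U'^{\top}(\Ah-J_N/N)V'\big)
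\le\Big(\sum_{\alpha,\beta}Q_{\alpha\beta}^2\Big)^{1/2}+\frac\theta2\|U'\|_F\|V'\|_F
\le\sqrt k+\frac{\theta k}2 .
\]
Thus $\theta k\le\sqrt k+\theta k/2$, that is, $k\le4/\theta^2$.
\end{proof}

\begin{lemma}\label{lem:filter}
$\|B-D\|^2\le3\theta$ and $\|D\|_F^2\le5/\theta^2$.
\end{lemma}
\begin{proof}
For $\xi\in[0,1]$, the value $p(\xi)$ is the probability that $m$ independent coins of bias $\xi$ show at least $2\theta m$ heads. Since $e^{-2\theta^2m}\le\theta/N$, Hoeffding's inequality gives
\[
p(\xi)\le\theta/N\ \text{ for }\xi\le\theta,\qquad 1-p(\xi)\le\theta/N\ \text{ for }\xi\ge3\theta .
\]
Let $\sigma_1,\dots,\sigma_N\in[0,1]$ be the singular values of $B$. Those of $B-D$ are $\sigma_i(1-p(\sigma_i^2))$. Each has square at most $3\theta$, because either $\sigma_i^2<3\theta$ or $1-p(\sigma_i^2)\le\theta/N$. Those of $D$ are $\sigma_ip(\sigma_i^2)$, so Lemma~\ref{lem:rank} gives
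\[
\|D\|_F^2\le\sum_ip(\sigma_i^2)\le\frac4{\theta^2}+N\cdot\frac\theta N\le\frac5{\theta^2}.\qedhere
\]
\end{proof}

\subsection{Covering Relevant Words}

\begin{proof}[Proof of Theorem~\ref{thm:stitch}]
Fix a relevant $z$ and a set $T\subseteq R$ of exactly $t$ vertices with $z_v\in\cL_v$. Let $X=\{(v,j):v\in T,\ c_v^j=z_v\}$, a set of $t$ columns, and let $x$ be its indicator vector.

\emph{Estimating $Bx$.} With probability $(t/N)^s\ge(\eps/\ell)^s$, all of $\beta_1,\dots,\beta_s$ lie in $X$. Condition on this event. Then $h$ is the average of the $s$ independent vectors $tDe_{\beta_i}$. Each has mean $Dx$ and expected squared norm $t\sum_{\beta\in X}\|De_\beta\|^2\le n\|D\|_F^2$. By Lemma~\ref{lem:filter},
\[
\E\|h-Bx\|^2=\|(D-B)x\|^2+\E\|h-Dx\|^2\le3\theta n+\frac{5n}{\theta^2s}\le4\theta n .
\]
By Markov's inequality, $\|h-Bx\|^2\le8\theta n$ with conditional probability at least $1/2$, and hence with overall probability at least $1/K$. Assume that this happens.

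\emph{Rounding.} Set aside two kinds of vertices $u\in L$.
\begin{enumerate}
\item Those with $|(h-Bx)_{(u,i)}|\ge\eps/(4\ell)$ for some $i$. There are at most $8\theta n\cdot(4\ell/\eps)^2=\eta n/2$ of them.
\item Those with at least $(\delta-\eps/2)d$ neighbors outside $T$. By Claim~\ref{clm:sample}, applied to the indicator of $R\setminus T$, there are at most $4\rho^2n/\eps^2\le\eta n/2$ of them.
\end{enumerate}
Consider any other $u$ and any $c_u^i\in\cL_u$. By the definition of $B$, the quantity $d\ell\cdot(Bx)_{(u,i)}$ is the number of edges from $u$ to $T$ on which $c_u^i$ differs from $z_u$. If $c_u^i=z_u$, this number is $0$, so $h_{(u,i)}<\eps/(4\ell)$. If $c_u^i\ne z_u$, it is at least $\delta d-(\delta-\eps/2)d=\eps d/2$, so $h_{(u,i)}>\eps/(4\ell)$. Hence $a_u=z_u$ when $z_u\in\cL_u$, and $a_u=\bot$ otherwise.

\emph{Running time.} We never form $D$. Horner's rule computes $h$ with $2m+1$ multiplications of a vector by $B$ or $B^\top$, and these matrices have at most $nd\ell^2$ nonzero entries. The coefficients of $p$ are integers whose absolute values sum to at most $3^m$. So, before the final scaling by $t/s$, every entry computed is an integer multiple of $(d\ell)^{-2m-1}$ of magnitude at most $s3^m$. Exact arithmetic therefore needs only $\poly(m,\log d)$ bits per number, and $m\le\poly(1/\theta)\log(2n)$.
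\end{proof}

\section{List Decoding AEL Codes}

\begin{theorem}\label{thm:ael}
Let $C_{in}\subseteq[q]^d$ have distance at least $\din$ and be $(\din,\ell)$ list decodable. Let $C_{out}$ be uniquely decodable from a $\dout$ fraction of errors in time $\tau$. If $0<\eps<\din$ and $\lambda/d\le\eps^2\dout/(2^{10}\ell^2)$, then the AEL code is $(\din-\eps,K)$ list decodable with
\[
K=(2\ell/\eps)^{O(\ell^6/(\eps^6\dout^3))}.
\]
It has a randomized list decoder for this radius that runs in time $(Kq^d)^{O(1)}\Ot(n+\tau)$.
\end{theorem}

\subsection{Covering Relevant Codewords}

\begin{proof}[Proof of Theorem~\ref{thm:ael}]
View the received word as $y\in[q]^E$. For $u\in L$, let $\cL_u$ consist of the words of $C_{in}$ within distance $\din d$ of $y_u$. For $v\in R$, let $\cL_v=\{y_v\}$. One trial runs \textsc{Stitch} with $\delta=\din$ and $\eta=\dout/2$, replaces each $\bot$ by an arbitrary word of $C_{in}$, and calls the decoder of $C_{out}$. The hypothesis on $\lambda/d$ is exactly $\rho\le\theta/2$.

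Let $z$ be a codeword with $z_v\ne y_v$ for at most $(\din-\eps)n$ right vertices. Then $z$ is relevant. If $z_u\notin\cL_u$, then more than $\din d$ neighbors $v$ of $u$ have $z_v\ne y_v$. By Claim~\ref{clm:sample}, this holds for at most $\rho^2n/\eps^2\le\eta n$ vertices $u$. So by Theorem~\ref{thm:stitch}, with probability at least $1/K$ we have $a_u=z_u$ for all but $2\eta n=\dout n$ vertices. In that case the trial outputs $z$. Claim~\ref{clm:repeat} completes the proof.
\end{proof}

\subsection{Instantiating the Code}

Lemma~\ref{lem:zemor} already supplies a suitable outer code.

\begin{claim}\label{clm:outer}
For all sufficiently small $\eps>0$ and every $b\ge1$, there is an explicit family of codes over $\{0,1\}^b$ of rate at least $1-\eps/4$ that is uniquely decodable from a $\dout=\eps^4/8$ fraction of errors in time $b\,2^{O(\eps^{-4})}\Ot(n)$. In particular, its distance is at least $\dout$.
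\end{claim}
\begin{proof}
Take a binary Tanner code on a graph of degree $\Theta(\eps^{-4})$ with $\rho\le\eps^2/8$, using the local code of Claim~\ref{clm:local}(a) with $\delta=\gamma=\eps^2$. Its rate is at least $1-2H_2(\eps^2)-4\eps^2\ge1-\eps/4$. To decode, give each left vertex a nearest local codeword. A vertex errs only if at least an $\eps^2/2$ fraction of its edges is corrupted, so at most an $\eps^2/4$ fraction of them errs. Now apply Lemma~\ref{lem:zemor} with both of its parameters equal to $\eps^2$, and reject if the result is not a codeword. For general $b$, stack $b$ codewords as rows, read the columns as symbols, and decode row by row.
\end{proof}

Here and in Theorem~\ref{thm:tan-main}, the upper bound on $\eps$ loses nothing, since the codes for a smaller $\eps$ also serve a larger one.

\begin{theorem}\label{thm:ael-main}
Let $q\ge2$ be an integer, $\din\in(0,1-1/q)$ and $0<\eps<\min\{\din,1-H_q(\din)\}$. With absolute implied constants, some explicit family of AEL codes has
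\begin{enumerate}
\item alphabet size $q^{O(\eps^{-20})}$,
\item rate at least $1-H_q(\din)-\eps$,
\item design distance at least $\din$, and
\item list size $2^{O(\eps^{-25})}$ at radius $\din-\eps$, with a randomized list decoder that runs in time $q^{O(\eps^{-25})}\Ot(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\eps$ is below a small absolute constant. By concavity, $H_q$ increases by at most $H_q(\eps^2)\le\eps^2+H_2(\eps^2)\le\eps/4$ over any interval of length at most $\eps^2$. Since $H_q(1-1/q)=1$, the number $\delta'=\din+\eps^2$ satisfies $\delta'<1-1/q$ and $H_q(\delta')\le H_q(\din)+\eps/4$.

Let $d$ be the least even integer above $9\eps^{-20}$, so that Fact~\ref{fact:graphs} gives $\rho\le\eps^{10}$. Take $C_{in}$ from Claim~\ref{clm:local}(b) with $\delta=\delta'$ and $\gamma=\eps/4$, so that $\ell=\lceil8/\eps\rceil$. Take $C_{out}$ from Claim~\ref{clm:outer} with $2^b=|C_{in}|$.

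The rate is at least $(1-H_q(\din)-\eps/2)(1-\eps/4)\ge1-H_q(\din)-\eps$. The design distance is at least $\delta'-8\eps^6\ge\din$. Theorem~\ref{thm:ael} requires $\rho$ to be below a bound of order $\eps^8$, which holds. It gives $K=(1/\eps)^{O(\eps^{-24})}$ and the stated running time.
\end{proof}

For Corollary~\ref{cor:cap}(b) we need one more notion. Call a code of length $n$ \emph{$(\delta,k)$-spread} if $\sum_{i\le j}\Delta(y,z^i)\ge(j-1)\delta n$ for every word $y$ and all distinct codewords $z^1,\dots,z^j$ with $j\le k$. If $k>1/\eps>1$, such a code has distance at least $\delta$ and is $(\delta-\eps,k-1)$ list decodable.

\begin{fact}[{\cite[Theorem 1.3]{JMST25}}]\label{fact:jmst}
If $C_{in}$ is $(\delta+\eps,k)$-spread, $C_{out}$ has distance at least $\dout$, and $\rho\le\eps\dout/(6k^k)$, then the AEL code is $(\delta,k)$-spread.\footnote{The hypothesis in~\cite{JMST25} also asks for the inequality when coordinates of $y$ are erased, with the right side reduced by $j-1$ for each erasure. That version follows from ours by filling the erased coordinates of $y$ with the symbols of $z^1$.}
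\end{fact}

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
We may assume that $\eps$ is small, and in particular that $\eps<\min\{r,1-r\}/3$. It suffices to obtain rate $r-3\eps$ and then rescale $\eps$.

(a) Apply Theorem~\ref{thm:ael-main} with $\din=1-r$ and $q=2^{\lceil1/\eps\rceil}$, for which $H_q(\din)\le1-r+\eps$.

(b) Let $k=\lceil1/\eps\rceil+1$ and $q=2^{\lceil3/\eps\rceil}$. We first find a $(1-r+\eps,k)$-spread inner code of any length $d\ge4$. Let $M$ be the power of two in $[q^{(r-2\eps)d},2q^{(r-2\eps)d})$, and draw $2M$ random words. Suppose that $j\ge2$ of them violate the inequality for some $y$, and let $P_e$ be the set of those that agree with $y$ at coordinate $e$. Then $\sum_e(|P_e|-1)>(j-1)(r-\eps)d$. By a union bound over the sets $P_e$, the expected number of violating tuples is at most
\[
\sum_{j\ge2}(2M)^j\,2^{jd}\,q^{-(j-1)(r-\eps)d}\le2M\sum_{j\ge2}(4\cdot2^{-d})^{j-1}<M .
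\]
So for some outcome, deleting $M$ words leaves a spread code of size $M$. This code has distance at least $1-r$ and is $(1-r,k)$ list decodable.

Combine it with the outer code of Claim~\ref{clm:outer}. Choose $d=2^{\poly(1/\eps)}$ so large that $\rho$ meets the hypotheses of both Theorem~\ref{thm:ael} and Fact~\ref{fact:jmst}. The former gives the decoder. The latter gives distance $1-r$ and list size $k-1$.
\end{proof}

\section{List Decoding Tanner Codes}

\begin{theorem}\label{thm:tan}
Let $C_0\subseteq[q]^d$ have distance at least $\delta_0$ and be $(\delta_0,\ell)$ list decodable. If $0<\eps<\delta_0$ and $\lambda/d\le\eps^3/(2^{11}\ell^2)$, then the Tanner code is $(\delta_0(\delta_0-\eps),K)$ list decodable with
\[
K=(2\ell/\eps)^{O(\ell^6/\eps^9)}.
\]
It has a randomized list decoder for this radius that runs in time $(Kq^d)^{O(1)}\Ot(n)$.
\end{theorem}

\subsection{Covering Relevant Codewords}

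Now a constant fraction of the left lists may miss the true local view. \textsc{Stitch} reports almost all such vertices as erasures, so a single call is still enough.

\begin{proof}[Proof of Theorem~\ref{thm:tan}]
Let $y\in[q]^E$ be the received word. At every vertex $w$, let $\cL_w$ consist of the words of $C_0$ within distance $\delta_0d$ of $y_w$. One trial runs \textsc{Stitch} with $\delta=\delta_0$ and $\eta=\eps/4$, applies the decoder of Lemma~\ref{lem:zemor}, and outputs the result if it is a codeword. Again the hypothesis on $\lambda/d$ is exactly $\rho\le\theta/2$, and it implies $\rho\le\eps/8$.

Let $z$ be a codeword with $\Delta(z,y)\le\delta_0(\delta_0-\eps)nd$. On each side of $G$, at most $(\delta_0-\eps)n$ vertices see more than $\delta_0d$ errors. Hence $z$ is relevant, and its ideal assignment has cost at most $(\delta_0-\eps)n$. Changing $\eta n$ values adds at most $2\eta n=\eps n/2$ to the cost. So by Theorem~\ref{thm:stitch} and Lemma~\ref{lem:zemor}, the trial outputs $z$ with probability at least $1/K$. Claim~\ref{clm:repeat} completes the proof.
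\end{proof}

\subsection{Instantiating the Code}

\begin{theorem}\label{thm:tan-main}
Let $q$ be a prime power and $0<\eps<\delta_0<1-1/q$. With absolute implied constants, some explicit family of linear Tanner codes over $\F_q$ has
\begin{enumerate}
\item rate at least $1-2H_q(\delta_0)-\eps$,
\item design distance at least $\delta_0^2-\eps^{10}$, and
\item list size $2^{q^{O(1/\eps)}}$ at radius $\delta_0^2-\eps$, with a randomized list decoder that runs in time $2^{q^{O(1/\eps)}}\Ot(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ell=q^{\lceil4/\eps\rceil}$, and let $d$ be the least even integer above $9\cdot2^{22}\ell^4\eps^{-20}$. Then $d=q^{O(1/\eps)}$, and Fact~\ref{fact:graphs} gives $\rho\le\eps^{10}/(2^{11}\ell^2)$. Take $C_0$ from Claim~\ref{clm:local}(a) with $\delta=\delta_0$ and $\gamma=\eps/4$.

The rate is at least $2(1-H_q(\delta_0)-\eps/2)-1$, and the design distance is at least $\delta_0^2-\rho$. Theorem~\ref{thm:tan} applies, and its radius $\delta_0(\delta_0-\eps)$ is at least $\delta_0^2-\eps$. Finally, both $K$ and $q^d$ are at most $2^{q^{O(1/\eps)}}$.
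\end{proof}

\begin{remark}
The instantiation in~\cite{JS25} uses a deeper theorem of Guruswami, H\aa stad and Kopparty~\cite{GHK11}: a sufficiently long random linear code of rate $1-H_q(\delta_0)-\gamma$ is $(\delta_0,O_{q,\delta_0}(1/\gamma))$ list decodable with high probability. We did not need it. With such a local code, Theorem~\ref{thm:tan} gives list size $2^{\poly(1/\eps)}$ for fixed $q$ and $\delta_0$, still in time $\Ot_\eps(n)$.
\end{remark}

\end{document}
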